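# A short proof of the torsion and non-splitting theorems for the braid groups of the projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves and Guaschi determined the orders of the torsion elements and the roots of the full twist in the braid groups of $\mathbb{RP}^2$. They also showed that the Fadell–Neuwirth map $P_m\to P_n$ does not split for $n=2,3$ and $m\ge4$. We deduce all three results from one lemma about the action of a braid of $n$ lines in $\mathbb R^3$ on the $2n$ unit vectors of those lines. The proof uses no presentations, obstruction theory or mapping class groups. A supplement gives a short proof of their later non-splitting theorem for all $n\ge3$.

## 1. Introduction

For a surface $M$, let $F_n(M)$ and $D_n(M)$ be the spaces of ordered and unordered configurations of $n$ distinct points. We omit $M$ when $M=\mathbb{RP}^2$, and put $P_n=\pi_1F_n$ and $B_n=\pi_1D_n$. The *full twist* $\Delta\in B_n$ is the braid $(\sigma_1\cdots\sigma_{n-1})^n$ in an embedded disc, that is, one full rotation of that disc. As in [GG04], a braid $\alpha$ is a *$k$th root of $\Delta$* if $k$ is the least positive integer with $\alpha^k=\Delta$.

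We prove the main results of [GG04], Theorems 2–5 there, in full.

**Theorem 1** (Gonçalves–Guaschi). *Let $n\ge2$.*

*(a) $B_n$ has an element of order $\ell$ if and only if $\ell$ divides $4n$ or $4(n-1)$.*

*(b) $\Delta$ has a $k$th root in $B_n$ if and only if $k$ divides $2n$ or $2(n-1)$.*

*(c) If $n\in\{2,3\}$ and $m\ge4$, the homomorphism $P_m\to P_n$ that forgets the last $m-n$ points has no section. Hence the fibration $F_m\to F_n$ has no cross-section.*

### Previous proofs

The proof of (a) and (b) in [GG04] relies on Van Buskirk's presentation of $B_n$, his identification of $P_2$ and $B_2$ [VB], and the determination of the centre of $B_n$ [Mu]. It shows that $\Delta$ is the only involution, analyses the cycle types of torsion elements, and finds the orders of two explicit words by computing with the relations. Part (c) is converted by obstruction theory into a problem about maps, which is then solved by a coincidence argument.

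Part (a) can also be reached through stronger classification theorems. One is Murasugi's description of torsion elements up to conjugacy [Mu], in the refined form recalled in [GG26]. Another is the classification of the finite subgroups of the mapping class group [BCG], which is $B_n/\langle\Delta\rangle$ by [Sc]. Both require substantially more machinery than is used here. The papers [GG12, GG26] on finite subgroups of $B_n$ quote (a) from [GG04].

Part (c) was extended to all $m>n\ge3$ in [GG07]. That proof derives a presentation of $P_n$ and computes in a carefully chosen quotient of $P_{n+1}$.

### What is new

The contribution is the proof, which occupies Sections 2 and 3. We let a braid permute the $2n$ unit vectors of its lines, and show that a torsion element fixing two independent vectors fixes them all. Both the bound on orders and the non-splitting then reduce to counting.

Besides covering spaces, we use only two classical facts.

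1. $\pi_1SO(3)\cong\mathbb Z/2$, generated by a full turn about any axis.
2. If $M$ is $\mathbb{RP}^2$ with two points removed, then $\pi_1D_r(M)$ is torsion-free for all $r\ge0$.

The second fact is also used in [GG04]. It holds because $F_r(M)$ is an iterated bundle of punctured surfaces [FN]. Thus $D_r(M)$ is a finite-dimensional aspherical manifold, and so has torsion-free fundamental group [Ha, Proposition 2.45].

Several ingredients have precedents.

- The action of $SO(3)$ on these spaces is used in [Wa]. Configurations of unit vectors appear as orbit configuration spaces, for instance in [CP].
- Lemma 2 is modelled on the classical normalisation of three points of the sphere by a Möbius transformation. A similar product decomposition, for the commutator subgroup of $P_n$, is proved algebraically in [GG17].
- Statement $(*)$ below is a signed version of the "Fundamental Lemma" of [GG04]. Our count in (c) parallels their count of the three surjections $P_2\to\mathbb Z/2$.
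- Symmetric configurations are used in [GG12] to realise finite subgroups, by way of the mapping class group.

## 2. The action on unit vectors

Regard the points of $\mathbb{RP}^2$ as lines through the origin of $\mathbb R^3$, and write $[v]$ for the line spanned by $v$. For $X\in D_n$, let $V=V(X)$ be the set of the $2n$ unit vectors on the lines of $X$.

Following these vectors along a loop gives an action of $B_n=\pi_1(D_n,X)$ on $V$, which commutes with $v\mapsto -v$. A pure braid multiplies the two vectors on the $j$th line by a sign. This defines a homomorphism $\varepsilon_j\colon P_n\to\{\pm1\}$.

Let $R_\theta$ be the rotation through $\theta$ about the vertical axis. The loop $R_{2\pi t}X$, $0\le t\le1$, depends continuously on $X$, so its class is compatible with every change of base point. When $X$ lies in a small disc around the vertical line, this loop is the full twist. It therefore represents $\Delta$ at every base point. In particular, $\Delta$ acts trivially on $V$. None of our statements depends on the base point, and we choose it freely.

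**Lemma 2.** *Let $n\ge2$, and let $u,v\in V$ be linearly independent. Then $\Delta$ has order $2$, and the subgroup of $B_n$ fixing both $u$ and $v$ is $\langle\Delta\rangle\times T$ with $T$ torsion-free. If $n=2$, then $T$ is trivial.*

*Proof.* Let $Y$ be the space of all triples $(u,v,X)$ with $X\in D_n$ and $u,v\in V(X)$ independent. It is a covering space of $D_n$, and the subgroup in question is $\pi_1Y$.

An independent pair of unit vectors can be written uniquely as
$$u=Re_1,\qquad v=R(\cos\varphi\,e_1+\sin\varphi\,e_2),\qquad R\in SO(3),\quad 0<\varphi<\pi .$$
Let $A$ be the invertible matrix with columns $u,\,v,\,u\times v$, and let $M=\mathbb{RP}^2\setminus\{[e_1],[e_2]\}$. Then
$$Y\longrightarrow SO(3)\times(0,\pi)\times D_{n-2}(M),\qquad (u,v,X)\longmapsto\bigl(R,\ \varphi,\ A^{-1}(X\setminus\{[u],[v]\})\bigr)$$
is a homeomorphism: $(R,\varphi)$ recovers $u$, $v$ and $A$, and the last coordinate then recovers $X$. Hence $\pi_1Y=\mathbb Z/2\times T$, where $T=\pi_1D_{n-2}(M)$ is torsion-free.

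Applying a rotation $Q$ to $(u,v,X)$ replaces $R$ by $QR$ and $A$ by $QA$. It therefore leaves the last two coordinates unchanged. So $\Delta$ lifts to a full turn in the factor $SO(3)$, which generates $\mathbb Z/2$. ∎

The lemma has the following immediate consequence.

> $(*)$ *A braid of finite order that fixes two independent vectors of $V$ is $1$ or $\Delta$. In particular, it fixes all of $V$.*

## 3. Proof of Theorem 1

**(a) Necessity.** Let $\alpha\in B_n$ have finite order, and let $N$ be the order of the permutation that it induces on $V$. By $(*)$, $\alpha^N\in\{1,\Delta\}$, so $\alpha^{2N}=1$. It suffices to show that $N$ divides $2n$ or $2n-2$. This is clear if $N\le2$, so assume $N>2$.

Call $v\in V$ *short* if its orbit under $\alpha$ has length $d<N$. Then $\alpha^d$ fixes this orbit pointwise but does not fix all of $V$. By $(*)$ the orbit lies in $\{\pm v\}$, so $\alpha^2$ fixes $v$.

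Since $\alpha^2$ does not fix all of $V$, a second use of $(*)$ shows that all short vectors lie on one line. As $v$ is short exactly when $-v$ is, there are either $0$ or $2$ short vectors. The remaining $2n$ or $2n-2$ vectors fall into orbits of length $N$, as required.

**(a) Sufficiency.** Let $q\in\{n,n-1\}$. Let $X$ consist of $q$ equally spaced horizontal lines, together with the vertical line if $q=n-1$. Since $R_{\pi/q}X=X$, the path $R_{\pi t/q}X$, $0\le t\le1$, defines a braid $r_q$, and
$$r_q^{\,2q}=\Delta .$$
This braid permutes the $2q$ horizontal unit vectors cyclically, so its order is a multiple of $2q$. Since $\Delta$ has order $2$, the order of $r_q$ is exactly $4q$. Its powers realise every divisor of $4q$.

**(b)** If $\alpha$ is a $k$th root of $\Delta$, then $\Delta$ is the involution of the finite cyclic group $\langle\alpha\rangle$. Hence $\alpha$ has order $2k$, and by (a), $k$ divides $2n$ or $2(n-1)$. Conversely, if $k$ divides $2q$ with $q\in\{n,n-1\}$, then $r_q^{\,2q/k}$ is a $k$th root of $\Delta$.

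**(c)** Base $F_2$ at a pair of perpendicular lines. The half-turns about these lines give braids $a,b\in P_2$ with signs $(+,-)$ and $(-,+)$. So each of $a$, $b$, $ab$ acts non-trivially on the vectors. All three have finite order, because the kernel of $(\varepsilon_1,\varepsilon_2)\colon P_2\to\{\pm1\}^2$ has order $2$ by Lemma 2.

Suppose that $s\colon P_2\to P_m$ is a section. Then $s(a)$, $s(b)$, $s(ab)$ also have finite order and act non-trivially. By $(*)$, each has sign $+1$ on at most one of the $m$ lines. But on every line their three signs have product $+1$, so at least one of those signs is $+1$. Hence $m\le3$, which settles $n=2$.

The map $F_3\to F_2$ has Van Buskirk's cross-section $([u],[v])\mapsto([u],[v],[u\times v])$. A section of $P_m\to P_3$ would therefore give a section of $P_m\to P_2$, which settles $n=3$.

Finally, a cross-section of $F_m\to F_n$ would induce a section on fundamental groups. ∎

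## 4. Supplement: non-splitting for all $n\ge3$

This section is not needed for Theorem 1. It shows that the same point of view also gives the main theorem of [GG07], again without a presentation.

**Theorem 3** (Gonçalves–Guaschi). *If $m>n\ge3$, then $P_m\to P_n$ has no section.*

We need two more lemmas. The first is well known; see [GG17] for the case $M=\mathbb{RP}^2$.

**Lemma 4.** *Let $M$ be $\mathbb{RP}^2$ or $\mathbb{RP}^2$ minus a point. The natural map $\pi_1F_r(M)\to(\pi_1M)^r$ is onto, and every homomorphism from $\pi_1F_r(M)$ to an abelian group factors through it.*

*Proof.* The space $F_r(M)$ is the complement in $M^r$ of the diagonals $x_j=x_k$, which have codimension $2$. By general position, the map is onto and its kernel is normally generated by meridians of the diagonals. The part of a diagonal lying on no other diagonal is a copy of $F_{r-1}(M)$. It is connected, so one meridian for each pair $\{j,k\}$ suffices.

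Let $x_j$ and $x_k$ run independently over two distinct projective lines contained in $M$, and fix the other points off these lines. This gives a torus in $M^r$ that meets the union of the diagonals transversally in a single point. Removing a small disc around that point shows that the meridian is a commutator. ∎

The subgroup $G=\ker\varepsilon_1\subset P_3$ is the fundamental group of the space of triples $(u,x_2,x_3)$, where $u$ is a unit vector and $([u],x_2,x_3)\in F_3$. Consider the angle about $u$ from the plane containing $u$ and $x_2$ to the plane containing $u$ and $x_3$. It maps this space to $\mathbb R/\pi\mathbb Z$, and so induces a homomorphism $\theta\colon G\to\mathbb Z$ that counts half-turns. Following unit vectors on $x_2$ and $x_3$ along a loop shows that
$$(-1)^\theta=\varepsilon_2\varepsilon_3 .\tag{1}$$

**Lemma 5.** *If $\rho,\beta\in P_3$ commute and have signs $(+,-,-)$ and $(+,+,+)$ respectively, then $4$ divides $\theta(\beta)$.*

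*Proof.* For pairwise independent unit vectors $u,v,w$, define $z\in\Sigma=S^2\setminus\{\pm e_1,\pm e_2\}$ by requiring $w$ to be a positive multiple of $z_1u+z_2v+z_3\,u\times v$. The angle about $u$ from $v$ to $w$ is $\arg(z_2+iz_3)$. Replacing $(u,v,w)$ by $(u,-v,-w)$ replaces $z$ by its mirror image $(-z_1,z_2,z_3)$.

The braid $\beta$ lifts to a closed loop of triples $(u,v,w)$. It thus gives a loop $\gamma$ in $\Sigma$ that turns $\theta(\beta)/2$ times about the $e_1$-axis. Since $\rho$ and $\beta$ commute, there is a free homotopy from $\beta$ to itself that drags the base point along $\rho$. Lifting it shows that $\gamma$ is freely homotopic in $\Sigma$ to its mirror image.

Project stereographically from $e_2$ to $\mathbb C$, so that $\pm e_1$ go to $\pm i$ and the reflection becomes complex conjugation. Let $W_\pm$ be the winding numbers of $\gamma$ about $\pm i$. The conjugate loop has winding number $-W_-$ about $i$, so $W_+=-W_-$. The number of turns about the $e_1$-axis is $\pm(W_+-W_-)=\pm2W_+$, which is even. ∎

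*Proof of Theorem 3.* By forgetting points we may assume $m=n+1$. Suppose that $s\colon P_n\to P_{n+1}$ is a section. By Lemma 4,
$$\varepsilon_{n+1}\circ s=\prod_{j\in S}\varepsilon_j\quad\text{for some }S\subset\{1,\dots,n\}.$$

*Step 1: $S=\{1,\dots,n\}$.* Given $j$, take a configuration in which all the other lines are perpendicular to the $j$th. The half-turn about the $j$th line is a pure braid $\tau$ with $\tau^2=\Delta$, and it has sign $+1$ on the $j$th line only. By $(*)$, $s(\tau)$ has sign $-1$ on the new line. Thus $|S\setminus\{j\}|$ is odd for every $j$.

In particular $S$ is non-empty. Taking $j\in S$ shows that $|S|$ is even, so no $j$ can lie outside $S$. This is already a contradiction if $n$ is odd.

*Step 2: two commuting braids.* Hold $x_1$ fixed, and let $x_2,\dots,x_n$ move in the open Möbius band $M=\mathbb{RP}^2\setminus\{x_1\}$. Let $\deg_j\colon\pi_1F_{n-1}(M)\to\pi_1M=\mathbb Z$ record the loop traced by $x_j$. Let $f$ be the composite
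$$\pi_1F_{n-1}(M)\longrightarrow P_n\xrightarrow{\ s\ }P_{n+1}\longrightarrow P_3,$$
where the last map keeps the lines numbered $1$, $2$ and $n+1$. By Step 1, the three signs of $f$ are
$$+1,\qquad(-1)^{\deg_2},\qquad(-1)^{\deg_2+\dots+\deg_n}.\tag{2}$$
By Lemma 4, $\theta\circ f=\sum_{j=2}^n d_j\deg_j$ for some integers $d_j$. By (1) and (2), $d_3$ is odd.

Choose a small circle $C$ around $x_1$ and a projective line $L\subset M$ disjoint from $C$. Take a base point with $x_2\in L$, $x_3\in C$ and the other points off $C\cup L$. Let $\rho$ move $x_2$ once along $L$, and let $\beta$ move $x_3$ once along $C$.

These braids commute because $C$ and $L$ are disjoint. Their only non-zero degrees are $\deg_2\rho=\pm1$ and $\deg_3\beta=\pm2$. By (2), $f(\rho)$ and $f(\beta)$ satisfy the hypotheses of Lemma 5. But $\theta(f(\beta))=\pm2d_3$ is not divisible by $4$, a contradiction. ∎
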